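\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\e{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\la{\lambda}
\newcommand\dive{\operatorname{div}}
\newcommand\dist{\operatorname{dist}}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cR{\mathcal R}
\newcommand\Cs{C^\infty_{c,\sigma}}
\newcommand\opn[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Stokes semigroup on bounded functions in domains with infinitely many holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the no-slip Stokes semigroup in $\R^d$, $d\ge2$, perforated by holes of size $\e$ placed at separated points $x_j$. With finitely many holes, the semigroup is known to be analytic in the maximum norm. We show that this persists for infinitely many holes, uniformly in $\e$, if $\sup_x\sum_j(1+|x-x_j|)^{-d}<\infty$. For spherical holes, this condition is also necessary for a uniform bound. For holes of any fixed size and shape, a maximum norm estimate, even for short times, forces every ball of radius $R$ to contain $O(R^d/\log R)$ holes, and this order is attained. In particular the estimate fails for periodic holes. As an application, we show that the admissibility condition of Abe and Giga is not necessary for analyticity.
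\end{abstract}

\tableofcontents

\section{Introduction}

We study bounded solutions of the evolutionary Stokes equations outside a possibly infinite family of holes:
\begin{equation}\label{stokes}
\left\{\begin{aligned}
\partial_tu-\Delta u+\nabla\pi&=0,\quad \dive u=0 &&\text{in }\Om_\e\times(0,\infty),\\
u&=0 &&\text{on }\partial\Om_\e\times(0,\infty),\\
u(\cdot,0)&=f &&\text{in }\Om_\e,
\end{aligned}\right.
\end{equation}
where
\[
\Om=\Om_\e:=\R^d\setminus\bigcup_j\overline T_j,\qquad T_j:=x_j+\e T,\qquad d\ge2 .
\]
The centers form a nonempty set $X=\{x_j\}$ with $|x_i-x_j|\ge1$ for $i\ne j$. The model hole $T$ is a $C^\infty$ domain with connected exterior and $0\in T\subset\subset B(0,1)$. We take $0<\e\le1/16$.

All these domains are uniformly smooth, and the heat equation in them obeys the maximum principle. For \eqref{stokes}, the pressure couples distant holes. We ask for which $X$ the estimate $\|u(t)\|_\infty\le C\|f\|_\infty$ holds for short times.

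\subsection{Notation}

We write $B_r=B(0,r)$ and $\|\cdot\|_s$ for the $L^s$ or $\ell^s$ norm. Velocity fields on $\Om$ are extended by zero to the holes unless other values are specified. Set
\[
H=\{f\in L^2(\R^d)^d:\ \dive f=0,\ f=0\text{ on every }T_j\},\qquad V=H\cap H^1(\R^d)^d,\qquad Y=H\cap L^\infty .
\]
Let $\Cs(\Om)$ be the space of solenoidal test fields and $C_{0,\sigma}(\Om)$ its closure in $L^\infty$. By Lemma \ref{lem:dense}, $H$ and $V$ are its closures in $L^2$ and $H^1$.

Let $P$ be the orthogonal projection of $L^2(\Om)^d$ onto $H$, and $Q=I-P$. The Stokes operator $A$ is the self-adjoint operator in $H$ given by the form $\int\nabla u:\nabla\bar v$ on $V$. We put
\[
S_\e(t)=e^{-tA},\qquad R_\e(\la)=(\la+A)^{-1},\qquad \Sigma_\theta=\{\la\ne0:\ |\arg\la|<\theta\}.
\]
For a bounded operator $L$ on $H$ we set
\[
\opn{L}=\sup\{\|Lf\|_\infty:\ f\in Y,\ \|f\|_\infty\le1\}\in[0,\infty].
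\]
By Lemma \ref{lem:dense}, restricting the supremum to $\Cs(\Om)$ changes it by at most a factor $C(d,T)$.

The distribution of the holes is measured by
\[
M(X)=\sup_{x\in\R^d}\sum_j\frac1{(1+|x-x_j|)^d},\qquad N(R)=\sup_{x\in\R^d}\#\big(X\cap B(x,R)\big).
\]
Finally, $(a\wedge b)_{ik}=a_ib_k-a_kb_i$ and $(\dive\Psi)_i=\sum_k\partial_k\Psi_{ik}$. The field $\dive\Psi$ is solenoidal whenever $\Psi$ is skew-symmetric.

\subsection{Known results in spaces of bounded functions}

In a half-space, analyticity of the Stokes semigroup in the maximum norm follows from explicit formulas \cite{DHP}. Abe and Giga \cite{AG1} proved it in the uniformly $C^3$ domains which they call admissible. These include bounded domains and exterior domains \cite{AG2}. Abe, Giga and Hieber \cite{AGH} proved the corresponding resolvent estimates. Abe, Giga, Schade and Suzuki treated sector-like and cylindrical domains \cite{AGSS1,AGSS2}.

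Recent work has lowered the regularity of the boundary. Geng and Shen \cite{GS} treated bounded and exterior domains of class $C^1$, or Lipschitz when $d=2$. Shen \cite{Sh} treated bounded Lipschitz domains in $\R^3$.

On the negative side, the theory fails in an infinite layer when $d\ge3$, although it holds in a planar strip \cite{BB}. For smooth periodic domains, the $L^p$ theory with $1<p<\infty$ follows from \cite{BK,GHHS}. We know of no earlier result at $p=\infty$ for infinitely many obstacles.

We shall use the following theorem for a single hole. It is due to Bolkart and Hieber \cite{BH} for $d\ge3$ (see also \cite{A1}), and to Abe \cite[Theorem 1.3]{A2} for $d=2$.

\begin{proposition}\label{prop:ext}
Let $\pi/2<\theta<\pi$. The Stokes resolvent $R(\la)$ in $\R^d\setminus\overline T$ satisfies
\[
|\la|\,\|R(\la)f\|_\infty\le C(d,T,\theta)\|f\|_\infty\qquad\text{for all }\la\in\Sigma_\theta,\ f\in\Cs(\R^d\setminus\overline T).
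\]
\end{proposition}

By scaling, the same constant serves for $\R^d\setminus\overline T_j$, whatever $\e$ is.

\subsection{Main results}

Our first theorem gives a sufficient condition. No smallness of $M(X)$ or of $\e$ is required.

\begin{theorem}\label{thm:suf}
Let $M(X)\le M<\infty$ and $\pi/2<\theta<\pi$. There are $C$ and $\la_0$, depending only on $d,T,M,\theta$, such that
\begin{equation}\label{res}
|\la|\,\opn{R_\e(\la)}\le C\qquad\text{for }\la\in\Sigma_\theta,\ |\la|\ge\la_0,\ 0<\e\le1/16 .
\end{equation}
Consequently $\sup_\e\sup_{0<t\le1}\opn{S_\e(t)}<\infty$, and $S_\e$ defines an analytic $C_0$-semigroup of angle $\pi/2$ on $C_{0,\sigma}(\Om_\e)$.
\end{theorem}

For spherical holes, the condition characterizes the uniform estimate.

\begin{theorem}\label{thm:iff}
Let $T=B_{1/2}$. The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $M(X)<\infty$.
\item[\rm(ii)] $\sup_\e\sup_{0<t\le1}\opn{S_\e(t)}<\infty$.
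\item[\rm(iii)] $\liminf_{\e\to0}\opn{R_\e(\la)}<\infty$ for some $\la>0$.
\end{itemize}
\end{theorem}

The third theorem concerns one fixed domain, with holes of any shape. It determines the largest density of holes compatible with an $L^\infty$ theory.

\begin{theorem}\label{thm:log}
Fix $\e$ and $T$. If $\opn{R_\e(\la)}<\infty$ for one $\la>0$, then
\begin{equation}\label{log}
N(R)=O\Big(\frac{R^d}{\log R}\Big)\qquad\text{as }R\to\infty.
\end{equation}
This order is optimal: there is a set $X$ with $M(X)<\infty$ and $N(R)\ge cR^d/\log R$ for all $R\ge2$.
\end{theorem}

\begin{remark}\label{rem:laplace}
{\rm(i)} Suppose $\opn{S_\e(t)}\le C_0$ for $0<t\le t_0$, with $C_0\ge1$. Then $\opn{S_\e(t)}\le C_0^{1+t/t_0}$ for all $t$, and the Laplace transform gives $\opn{R_\e(\la)}\le C_0$ for $\la=1+t_0^{-1}\log C_0$. Thus Theorem \ref{thm:log} also restricts short-time bounds for the semigroup.

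{\rm(ii)} We do not claim that $M(X)<\infty$ is necessary for a single fixed value of $\e$.
\end{remark}

\subsection{Background and method}

A hole reacts to the flow by creating a potential dipole, which decays like $|x|^{-d}$. The quantity $M(X)$ adds up these fields in absolute value. Since $M(X)$ may be large, multiple reflections cannot be summed by a Neumann series. In the other direction, one has to exclude that the holes screen each other.

For Theorem \ref{thm:suf}, we first prove a Lipschitz estimate for the Neumann problem in $\Om_\e$. It comes from an excess decay iteration of the kind familiar in homogenization \cite{AL}. We then glue solutions of one-hole problems by cut-offs corrected with Bogovskii's operator. This localization is used by Kozono and Sohr \cite{KS} in exterior domains, and by Lu \cite{Lu} for estimates uniform in the size of a hole. We also need a simple form of the restriction operators of Tartar \cite{Ta}, Allaire \cite{Al} and Lu \cite{Lu}.

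For Theorem \ref{thm:iff}, we follow the total dipole moment in a ball as the radius grows. To leading order it evolves by trace-free matrices, and so it cannot decay. The reduction to a dynamical system in the logarithm of the scale, with errors controlled by sums of squares, goes back to Maz'ya and McOwen \cite{MM}. The same idea enters our Lipschitz estimate.

For Theorem \ref{thm:log}, an $L^\infty$ bound makes the resistance matrix of the holes absolutely summable. If there are too many holes, this matrix is almost local at some scale, which is incompatible with incompressibility.

Section \ref{sec:app} states the applications. Sections \ref{sec:suf}, \ref{sec:iff} and \ref{sec:log} prove the three theorems, and Section \ref{sec:cor} proves the applications.

\section{Applications}\label{sec:app}

\subsection{Porous media}

The theorems locate the threshold at the density $1/\log R$. The usual models of porous media lie above it, in every dimension $d\ge2$.

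\begin{corollary}\label{cor:por}
Fix $\e$ and $T$.
\begin{itemize}
\item[\rm(i)] If $N(R)=O(R^d(\log R)^{-\beta})$ for some $\beta>1$, then $S_\e$ is analytic on $C_{0,\sigma}(\Om_\e)$.
\item[\rm(ii)] If $\limsup_{R\to\infty}N(R)R^{-d}\log R=\infty$, then for no $t_0>0$ and $C$ does the estimate
\[
\sup_{0<t\le t_0}\|S_\e(t)f\|_\infty\le C\|f\|_\infty,\qquad f\in\Cs(\Om_\e),
\]
hold. This applies to $X=\Z^d$, and to the points of $\Z^d$ in any nonempty open cone.
\item[\rm(iii)] For the exterior domains given by $X=\Z^d\cap B_n$ and any fixed $\la>0$, one has $\opn{R_\e(\la)}\to\infty$ as $n\to\infty$.
\end{itemize}
\end{corollary}

By (iii), the constants in the exterior $L^\infty$ estimates cannot depend only on the local regularity of the boundary.

\subsection{Admissible domains}

Admissibility in the sense of \cite{AG1} is an estimate for the harmonic pressure. It contains the inequality
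\begin{equation}\label{adm}
\sup_{x\in\Om}\dist(x,\partial\Om)\,|(Q\Delta v)(x)|\le C\|\nabla v\|_{L^\infty(\partial\Om)}
\end{equation}
for solenoidal $v\in C_c^\infty(\overline\Om)^d$. By the main result of \cite{AG1}, the Stokes semigroup of an admissible, uniformly $C^3$ domain is an analytic $C_0$-semigroup on $C_{0,\sigma}$.

Abe and Giga conjectured that a smooth unbounded domain is admissible exactly when it contains arbitrarily large balls. Cylinders show that this is not necessary \cite{AGSS2}. Part (i) below shows that it is not sufficient. Part (ii) shows that the theorem of Abe and Giga has no converse, so that Theorem \ref{thm:suf} cannot be deduced from it.

\begin{corollary}\label{cor:adm}
Fix $\e$ and $T$.
\begin{itemize}
\item[\rm(i)] If $X=\{k\in\Z^d:k_1>0\}$, then $\Om_\e$ contains a half-space and is not admissible.
\item[\rm(ii)] If $X=\{(n^2,k'):n=1,2,\dots,\ k'\in\Z^{d-1}\}$, then $S_\e$ is analytic on $C_{0,\sigma}(\Om_\e)$, but \eqref{adm} fails.
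\end{itemize}
\end{corollary}

\section{Proof of Theorem \ref{thm:suf}}\label{sec:suf}

Constants in this section are independent of $\e$. In Section \ref{sec:cut} they are also independent of $X$, and $M(X)$ may be infinite there.

\subsection{Solenoidal cut-offs}\label{sec:cut}

Fix $\chi\in C_c^\infty(B_{7/4})$ with $\chi=1$ on $B_{5/4}$. Let $\mathcal B$ be Bogovskii's operator on $\cC=\{9/8<|x|<15/8\}$. It is a right inverse of the divergence on functions of mean zero. It maps $W_0^{m,s}$ boundedly into $W_0^{m+1,s}$ for $m\ge0$ and $1<s<\infty$; see \cite[Section III.3]{Ga}. For $v$ solenoidal in $B_2$, set
\[
Lv=\chi v-\mathcal B(v\cdot\nabla\chi).
\]
This field is solenoidal, equals $v$ on $B_{9/8}$ and has compact support in $B_2$. The operator $L$ is bounded in $W^{m,s}$, in $L^\infty$ and in $C^m$. Let $L_{y,r}$ be the operator obtained by rescaling $B_1$ to $B(y,r)$. We abbreviate
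\[
L_j=L_{x_j,1/8},\qquad \chi_j=\chi(8(\cdot-x_j)),\qquad D_j=B(x_j,\tfrac14),\qquad \cC_j=\{\tfrac18<|x-x_j|<\tfrac14\}.
\]

If $v$ is solenoidal in every $D_j$, its restriction is
\[
\cR v=v-\sum_jL_jv .
\]
It vanishes near the holes and satisfies $\dive\cR v=\dive v$. The operator $\cR$ is bounded in $L^s$, $W^{1,s}$ and $L^\infty$.

We need two more cut-offs. Fix a smooth map $\kappa:\R^d\to\R^d$ with $\kappa=x_j$ on $D_j$, $|\kappa(x)-x|\le1$ and $|\nabla\kappa|\le C$. For $\zeta\in C_c^\infty(\R^d)$ and $\rho\ge1$, put $\zeta^\rho=\zeta(\kappa/\rho)$. This function is constant on each $D_j$, and $|\nabla\zeta^\rho|\le C_\zeta/\rho$.

Next, let $\delta_j=\dist(\cdot,T_j)$. Choose $c_T\in(0,1)$ such that $\delta_j$ is smooth up to $\partial T_j$ on $\{0<\delta_j<c_T\e\}$, with $|\nabla^m\delta_j|\le C_m\e^{1-m}$ there. Fix $\vartheta\in C_c^\infty([0,c_T))$ equal to $1$ near $0$.

\begin{lemma}\label{lem:dense}
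The space $\Cs(\Om)$ is dense in $H$, in $V$, and in $V\cap W^{1,s}$ for $2<s<\infty$. Every $f\in Y$ is the $L^2$ limit of fields $f_n\in\Cs(\Om)$ with $\|f_n\|_\infty\le C(d,T)\|f\|_\infty$.
\end{lemma}

\begin{proof}
For large $\rho$, let $b$ be the Bogovskii solution of $\dive b=f\cdot\nabla\chi^\rho$ in $\rho\,\cC$. By scaling,
\[
\|b\|_s+\rho\|\nabla b\|_s\le C\|f\|_{L^s(|x|>\rho)}\quad(2\le s<\infty),\qquad \|b\|_\infty\le C\|f\|_\infty .
\]
The field $b$ is solenoidal in every $D_j$. Replacing $f$ by $\chi^\rho f-\cR b$, we may therefore assume that $f$ has compact support.

Then $f-\sum_jL_{x_j,\e}f$ vanishes near the holes and can be mollified. The finitely many remaining fields $L_{x_j,\e}f$ live, after rescaling, on the fixed bounded smooth domain $B_2\setminus\overline T$. In that domain, the density statements are classical \cite[Chapter III]{Ga}. Moreover, a bounded solenoidal field with zero normal trace is the a.e.\ limit of solenoidal test fields bounded by a constant times its norm \cite[Lemma 6.3]{AG1}. This proves the last assertion.
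\end{proof}

We shall use the following consequence. If $u\in V$, $g\in L^2(\Om)^d$ and $(\la-\Delta)u+\nabla\pi=g$ in $\mathcal D'(\Om)$, then $u=R_\e(\la)Pg$.

\subsection{The Neumann problem in the perforated domain}

From now on $M(X)\le M$, and constants may depend on $d,T,M,\theta$.

\begin{proposition}\label{prop:lip}
Let $y\in\Om$ and $R>0$. Suppose that $v\in H^1(\Om\cap B(y,R))$ satisfies $\int_\Om\nabla v\cdot\nabla\varphi=0$ for all $\varphi\in C_c^\infty(B(y,R))$. Then
\[
|\nabla v(y)|^2\le CR^{-d}\int_{\Om\cap B(y,R)}|\nabla v|^2 .
\]
\end{proposition}

\begin{proof}
We may take $y=0$ and $v$ real. For $R\le6\e$, this is the rescaled local estimate for the Neumann problem outside $T$. Let $R>6\e$ and $E=\bigcup_jT_j$.

Extend $v$ harmonically into the holes that meet $B_{R/2}$. This extension reproduces affine functions, and its energy in $T_j$ is bounded by $C$ times the energy in $B(x_j,2\e)\setminus T_j$. Hence
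\begin{equation}\label{extn}
\int_{B_r}|\nabla v-p|^2\le C\int_{\Om\cap B_{2r}}|\nabla v-p|^2\qquad(p\in\R^d,\ 3\e\le r\le R/2).
\end{equation}
The extended function solves $\Delta v=\dive(1_E\nabla v)$ in $B_{R/2}$.

Let $\varphi\in C_c^\infty(B_1)$ be radial with integral $1$, and let $\varphi_r=r^{-d}\varphi(\cdot/r)$. Define
\[
p(r)=\int\varphi_r\nabla v,\qquad e(r)^2=r^{-d}\int_{B_r}|\nabla v-p(r)|^2,\qquad \omega(r)=r^{-d}|E\cap B_r|,
\]
and $\Phi=|p|^2+e^2$. We claim that there is $\tau\in(0,1/8]$ such that
\begin{equation}\label{step}
\Phi(\tau r)\le(1+C\omega(r))\,\Phi(r)\qquad\text{whenever }3\e/\tau\le r\le R/2 .
\end{equation}
Rescale to $r=1$, and write $p,e,\omega$ for the values at $r=1$.

By Newton's theorem, $\varphi_\tau-\varphi_1=\Delta\psi$ with $\psi\in C_c^\infty(B_1)$. The equation gives $p(\tau)-p=\int\nabla^2\psi\,\nabla v=\int_E\nabla^2\psi\,\nabla v$. Therefore
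\begin{equation}\label{slope}
|p(\tau)-p|\le C_\tau\big(\omega|p|+\omega^{1/2}e\big).
\end{equation}

To estimate $e(\tau)$, write $v=h+z$ with $h$ harmonic in $B_1$ and $z\in H^1_0(B_1)$. Test $\Delta z=\dive(1_E\nabla v)$ with the solution $\phi\in H^2\cap H^1_0(B_1)$ of $-\Delta\phi=z$. Since $\|\nabla\phi\|_{2d/(d-1)}\le C\|z\|_2$, we obtain
\[
\|z\|_2\le C\big(\omega^{1/(2d)}e+\omega^{1/2}|p|\big).
\]
Let $\ell$ be the first order Taylor polynomial of $h$ at $0$, and let $p'=\nabla\ell$. Since $\|\nabla h-p\|_2\le e$, we have $|p'-p|\le Ce$ and $|h-\ell|\le C\tau^2e$ on $B_{4\tau}$.

Put $w=v-\ell$, and let $\zeta$ be a cut-off between $B_{2\tau}$ and $B_{4\tau}$. The equation yields
\[
\int_\Om\nabla w\cdot\nabla(\zeta^2w)=\int_Ep'\cdot\nabla(\zeta^2w).
\]
Using $\|\nabla w\|_{L^2(B_1)}\le Ce$, we deduce
\[
\int_{\Om\cap B_{2\tau}}|\nabla w|^2\le C\tau^{-2}\int_{B_{4\tau}}w^2+C\omega^{1/2}|p'|e+C\omega|p'|^2 .
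\]
Together with \eqref{extn} and the bounds for $z$ and $h-\ell$, this gives
\[
e(\tau)^2\le C\tau^2e^2+C_\tau\big(\omega^{1/d}e^2+\omega^{1/2}|p|e+\omega|p|^2\big).
\]
Fix $\tau$ with $C\tau^2\le1/4$, and then $\omega_0$ with $C_\tau\omega_0^{1/d}\le1/4$. If $\omega\le\omega_0$, then \eqref{slope} and Young's inequality give
\[
\Phi(\tau)\le|p|^2+\tfrac12e^2+C\omega\Phi(1)+C\omega^{1/2}|p|e\le(1+C\omega)\Phi(1).
\]
If $\omega>\omega_0$, then \eqref{step} follows from the trivial bound $\Phi(\tau)\le C_\tau\Phi(1)$. The claim is proved.

Finally, let $r_k=\tau^kR/2$. Then
\[
\sum_{r_k\ge\e}\omega(r_k)\le C\int_E\frac{dx}{\max(\e,|x|)^d}\le C(1+M).
\]
Iterating \eqref{step} bounds $\Phi(r_k)$ by $C\Phi(R/2)$, down to a radius $r_k\in[3\e,3\e/\tau)$. We conclude by the local estimate at the scale $\e$, and by \eqref{extn} with $r=R/2$ and $p=0$.
\end{proof}

\begin{lemma}\label{lem:helm}
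If $g\in C_c^1(\bigcup_j\cC_j)^d$, then $\|Pg\|_\infty\le C\|g\|_{C^1}$.
\end{lemma}

\begin{proof}
Let $\|g\|_{C^1}=1$, $g_j=g1_{\cC_j}$ and $\nabla q_j=Qg_j$. It suffices to show that
\[
|\nabla q_j(y)|\le C(1+|y-x_j|)^{-d}\qquad(y\in\Om).
\]
Note that Proposition \ref{prop:lip} applies to the potential of $QF$ in any ball on which $F$ vanishes.

Suppose that $R=|y-x_j|\ge2$, and let $F\in L^2$ be supported in $\Om\cap B(y,R/4)$. Applying the proposition in balls of radius $R/2$ centered in $\cC_j$, we find
\[
\Big|\int\nabla q_j\cdot F\Big|=\Big|\int g_j\cdot QF\Big|\le CR^{-d/2}\|F\|_2 .
\]
Thus $\|\nabla q_j\|_{L^2(\Om\cap B(y,R/4))}\le CR^{-d/2}$. A second application gives $|\nabla q_j(y)|\le CR^{-d}$.

For $R<2$ we use $\|\nabla q_j\|_2\le C$. If $\dist(y,\cC_j)\ge1/32$, the proposition applies in $B(y,1/32)$. Otherwise this ball lies in $\Om$, and we use the interior estimate for $\Delta q_j=\dive g_j$.
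\end{proof}

\subsection{Gluing solutions of one-hole problems}

Let $\la\in\Sigma_\theta$ with $|\la|\ge1$.

\begin{lemma}\label{lem:loc}
Let $w\in L^2(D_j)^d$ be solenoidal in $D_j$, and suppose that $(\la-\Delta)w+\nabla\pi=0$ in $D_j\setminus\overline T_j$. After adding a constant to $\pi$, the field
\[
g=(\la-\Delta)L_jw+\nabla(\chi_j\pi)\quad\text{in }\Om
\]
is supported in $x_j+\frac18\overline\cC\subset\cC_j$ and satisfies $\|g\|_{C^4}\le C|\la|\,\|w\|_{L^2(\cC_j)}$.
\end{lemma}

\begin{proof}
The pressure is harmonic, so $(\la-\Delta)\Delta w=0$ in $\cC_j$. Away from the origin, every derivative of the fundamental solution of $\la-\Delta$ is bounded uniformly in $\la$. Represent a cut-off of $\Delta w$ by this fundamental solution. This bounds every derivative of $\Delta w$ on compact subsets of $\cC_j$ by $C\|w\|_{L^2(\cC_j)}$.

The same bound follows for the derivatives of $w$, and for those of $\la^{-1}\nabla\pi=\la^{-1}\Delta w-w$. Now $g$ is the sum of $-2(\nabla\chi_j\cdot\nabla)w-w\Delta\chi_j+\pi\nabla\chi_j$ and of $\la-\Delta$ applied to the Bogovskii correction. The estimate follows.
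\end{proof}

Assume for now that $X$ is finite. Let $P_j$, $R_j$, $V_j$ be the projection, the resolvent at $\la$ and the form domain for $\R^d\setminus\overline T_j$. By Proposition \ref{prop:ext} and Lemma \ref{lem:dense}, $|\la|\,\opn{R_j}\le C$. Fix $f\in Y$ with $\|f\|_\infty\le1$.

\medskip
\noindent\emph{Step 1: a first approximation.} Let $u_0=(\la-\Delta)^{-1}f$ in $\R^d$, and set
\[
U=u_0+\sum_jL_j(R_jf-u_0).
\]
Near $T_j$ we have $U=R_jf$. Thus $U\in V$, and $|\la|\,\|U\|_\infty\le C$. By Lemma \ref{lem:loc},
\begin{equation}\label{U}
U=R_\e(\la)(f+F),\qquad F:=Pg,\qquad \|g\|_{C^4}\le C,
\end{equation}
where $g$ is supported in the sets $x_j+\frac18\overline\cC$. Lemma \ref{lem:helm} gives $\|F\|_\infty\le C$. The error $F$ is not small, but it is smooth, and we exploit this next.

\medskip
\noindent\emph{Step 2: one-hole problems for the error.} We have $\Delta F=\Delta g-\nabla\dive g$ in $\Om$. Near $T_j$, the field $F$ is the gradient of a harmonic function with zero Neumann data. Put $F_j=L_jF$, and let $g_j=\Delta F_j$ in $\R^d\setminus\overline T_j$. Interior and boundary estimates give
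\begin{equation}\label{Fj}
g_j\in C^1_c(\cC_j)^d,\qquad\|g_j\|_{C^1}\le C,\qquad |\nabla^mF_j(x)|\le C|x-x_j|^{-m}\quad(m\le2,\ x\notin\overline T_j).
\end{equation}
Define
\[
v_j=R_j(\la F_j-P_jg_j),\qquad z_j=F_j-v_j=(I-\la R_j)F_j+R_jP_jg_j .
\]
Then $z_j$ solves the homogeneous resolvent equations outside $T_j$. Lemma \ref{lem:helm} for one hole gives $\|z_j\|_\infty\le C$. We claim that
\begin{equation}\label{small}
\|z_j\|_2\le C|\la|^{-1/8}.
\end{equation}
By the spectral theorem, for every $\phi\in V_j$,
\[
\|z_j\|_2\le C\big(\|F_j-\phi\|_2+|\la|^{-1/2}\|\nabla\phi\|_2+|\la|^{-1}\big).
\]
Let $\eta=|\la|^{-1/4}$ and take $\phi=F_j-b$, where
\[
b=L_{x_j,\eta}F_j\quad\text{if }\e\le\eta,\qquad
b=\dive\big(\delta_j\,\vartheta(\delta_j/\eta)\,F_j\wedge\nabla\delta_j\big)\quad\text{if }\e>\eta .
\]
In the second case $b=F_j$ on $\partial T_j$, because $F_j$ is tangential there. In both cases $\phi\in V_j$, and $\phi$ is supported in $B(x_j,2)$. By \eqref{Fj}, we have $|b|\le C$ and $|\nabla\phi|\le C/\eta$. The support of $b$ has measure at most $C\eta$. Hence $\|z_j\|_2\le C(\eta^{1/2}+|\la|^{-1/2}\eta^{-1})$, which proves \eqref{small}.

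\medskip
\noindent\emph{Step 3: the correction.} Set $W=F-\sum_jL_jz_j$. Near $T_j$ we have $W=v_j$. Thus $W\in V$, and $\|W\|_\infty\le C$. By Lemma \ref{lem:loc} and \eqref{small},
\begin{equation}\label{W}
W=R_\e(\la)\big(\la F-P(\Delta g+g')\big),\qquad \|g'\|_{C^1}\le C|\la|^{7/8},
\end{equation}
where $g'$ is compactly supported in $\bigcup_j\cC_j$.

\subsection{End of the proof}\label{sec:end}

Combining \eqref{U} and \eqref{W}, we obtain
\[
R_\e(\la)f=U-\la^{-1}W+R_\e(\la)f_1,\qquad f_1=-\la^{-1}P(\Delta g+g')\in Y .
\]
By homogeneity and Lemma \ref{lem:helm}, for every $f\in Y$,
\[
|\la|\,\|U-\la^{-1}W\|_\infty\le C\|f\|_\infty,\qquad \|f_1\|_\infty\le C|\la|^{-1/8}\|f\|_\infty,\qquad\|f_1\|_2\le C(\#X)^{1/2}\|f\|_\infty .
\]
Choose $\la_0\ge1$ with $C\la_0^{-1/8}\le1/2$, and iterate. The remainders $f_n$ decay geometrically in $L^\infty$ and in $L^2$, so $R_\e(\la)f_n\to0$ in $L^2$. Summing the series proves \eqref{res} for finite $X$, with a constant independent of $\#X$.

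For infinite $X$ and $f\in Y$, let $u_n$ solve the resolvent problem with only the first $n$ holes present. The $u_n$ are bounded in $H^1(\R^d)$. Every weak limit vanishes on all the holes, so it belongs to $V$, and it satisfies the equation tested against $V$. Hence $u_n\rightharpoonup R_\e(\la)f$, and \eqref{res} passes to the limit.

The bound for $S_\e(t)$ follows from the Dunford integral. Now let $f\in\Cs(\Om)$. Summing local regularity estimates shows that $R_\e(\la)f\in H^m(\Om)$ for every $m$. By Lemma \ref{lem:dense} with $s>d$, it follows that $R_\e(\la)f\in C_{0,\sigma}(\Om)$. Moreover $\la R_\e(\la)f-f=R_\e(\la)\Delta f\to0$ uniformly as $\la\to\infty$.

Thus $R_\e(\la)$ extends to the resolvent of a densely defined operator on $C_{0,\sigma}(\Om)$. This operator generates an analytic semigroup of angle $\pi/2$, since $\theta<\pi$ is arbitrary. \qed

\section{Proof of Theorem \ref{thm:iff}}\label{sec:iff}

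Theorem \ref{thm:suf} and Remark \ref{rem:laplace} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii). It remains to prove (iii)$\Rightarrow$(i). From now on $\la>0$ is fixed, constants may depend on it, and all fields are real.

\subsection{A maximum modulus estimate}\label{sec:max}

In this subsection $T$ is arbitrary. Let $\cH$ be the space of solenoidal fields in $H^1(\R^d)^d$, with the scalar product
\[
a(u,v)=\int_{\R^d}\la\,u\cdot v+\nabla u:\nabla v .
\]
Let $V^\perp$ be the orthogonal complement of $V$ in $\cH$. Its elements solve the homogeneous resolvent equations in $\Om$.

\begin{lemma}\label{lem:max}
Assume $\opn{R_\e(\la)}\le\Lambda$. Let $w\in V^\perp$ satisfy $w=v_j$ on $T_j$, where $v_j\in C^5(\overline D_j)^d$ is solenoidal and $\sum_j\|v_j\|_{C^5}^2<\infty$. Then
\[
\|w\|_\infty\le C(d,T,\la)\,(1+\Lambda)\sup_j\|v_j\|_{C^5}.
\]
\end{lemma}

\begin{proof}
Fix $j$ and take $x_j=0$. For any constant skew-symmetric matrix $c$, the field
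\begin{equation}\label{poinc}
\Psi_0(x)=c+\int_0^1t^{d-2}\,v_j(tx)\wedge x\,dt
\end{equation}
satisfies $\dive\Psi_0=v_j$. Choose $c$ so that $\Theta_0=(\la-\Delta)\Psi_0$ vanishes at $0$. Then $|\Theta_0|\le C\e\|v_j\|_{C^5}$ on $B_{2\e}$. Put
\[
\Psi=\chi_j\Psi_0+\tfrac12\delta_j^2\,\vartheta(\delta_j/\e)\,\Theta_0 .
\]
Outside $T_j$, the derivatives of order $m\le3$ of the last term are bounded by $C\e^{3-m}\|v_j\|_{C^5}$. On $\partial T_j$, this term and its gradient vanish, and its Laplacian from the outside equals $\Theta_0$.

Hence $\phi_j=\dive\Psi$ belongs to $\cH$ and equals $v_j$ on $T_j$. Also, $\Theta=1_\Om(\la-\Delta)\Psi$ is Lipschitz on $\R^d$, so $f_j=\dive\Theta$ belongs to $Y$. Both fields are supported in $D_j$, and $\|\phi_j\|_{W^{1,\infty}}+\|f_j\|_\infty\le C\|v_j\|_{C^5}$.

The sums $\phi=\sum\phi_j\in\cH$ and $f=\sum f_j\in Y$ satisfy $(\la-\Delta)\phi=f$ in $\Om$ and $\phi-w\in V$. Therefore $w=\phi-R_\e(\la)f$, and the estimate follows.
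\end{proof}

Let $\Gamma$ be the fundamental solution of $-\Delta$, and put
\[
K(x)=\nabla^2\Gamma(x)=c_d\,\frac{d\,x\otimes x-|x|^2I}{|x|^{d+2}}\qquad(x\ne0),
\]
where $c_d>0$. This matrix is symmetric, trace-free and invertible. Let $G$ be the kernel with Fourier symbol $(\la+|\xi|^2)^{-1}(I-\xi\otimes\xi/|\xi|^2)$. If $\Gamma_\la$ is the fundamental solution of $\la-\Delta$, then $G=\Gamma_\la I+\la^{-1}\nabla^2(\Gamma-\Gamma_\la)$. Hence
\begin{equation}\label{G}
|\nabla^m(G-\la^{-1}K)(x)|\le C_me^{-c|x|}\qquad(|x|\ge1/8).
\end{equation}
For $u\in\cH$ and $\psi\in C_c^\infty(\R^d)^d$ we have $\int u\cdot\psi=a(u,G*\psi)$. Consequently, if $u,w\in\cH$ satisfy $a(u,v)=a(w,L_{y,r}v)$ for all $v\in\cH$, then
\begin{equation}\label{rep}
e\cdot u(x)=a\big(w,L_{y,r}[G(x-\cdot)e]\big)\qquad(e\in\R^d,\ |x-y|>2r).
\end{equation}

\subsection{Reduction to a system of dipoles}

Let $T=B_{1/2}$, and assume that $\opn{R_\e(\la)}\le\Lambda$ along a sequence $\e\to0$. Constants may depend on $\Lambda$, but not on $\e$.

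For $p\in\R^d$, let $W^p$ minimize $a(w,w)$ among the fields $w\in\cH$ with $w=p$ on $\e T$. By rotational symmetry,
\[
a(W^p,W^q)=\gamma\,p\cdot q,\qquad \gamma=\gamma_\e\ge\la|\e T|.
\]
Moreover $\gamma_\e\to0$. Indeed, $L_{0,r}p$ tends weakly to zero in $H^1$ as $r\to0$. By Mazur's lemma, some finite convex combinations of these fields have arbitrarily small norm, and each of them equals $p$ near $0$.

By minimality, $a(W^p,v)=a(W^p,L_{0,\e}v)$ for $v\in\cH$, and $a(W^p,L_{0,\e}q)=\gamma\,p\cdot q$ for constant $q$. Thus \eqref{rep} gives, for $|x|\ge1/4$,
\[
e\cdot W^p(x)-\gamma\,e\cdot G(x)p=a\big(W^p,L_{0,\e}[G(x-\cdot)e-G(x)e]\big).
\]
For $|e|=1$, the right side and its first five derivatives in $x$ are bounded by
\[
C\gamma^{1/2}\e^{d/2}|p||x|^{-d-1}\le C\gamma|p||x|^{-d-1}.
\]
With $s=\gamma/\la$ and \eqref{G}, we obtain
\begin{equation}\label{far}
|W^p(x)-sK(x)p|+\sum_{m=1}^5|\nabla^mW^p(x)|\le Cs|p||x|^{-d-1}\qquad(|x|\ge1/4).
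\end{equation}

For a finitely supported family $p=(p_j)$, set $(Kp)_i=\sum_{j\ne i}K(x_i-x_j)p_j$. Consider
\[
w=\sum_jW^{p_j}(\cdot-x_j)\in V^\perp .
\]
On $T_i$ it equals $v_i=p_i+\sum_{j\ne i}W^{p_j}(\cdot-x_j)$. Since $\sum_{j\ne i}|x_i-x_j|^{-d-1}\le C(d)$, estimate \eqref{far} gives
\[
\|v_i-p_i-s(Kp)_i\|_{C^5(D_i)}+\sup_{\partial D_i}|w-s(Kp)_i|\le Cs\|p\|_\infty .
\]
Lemma \ref{lem:max} now yields $\|sKp\|_\infty\le C\|p+sKp\|_\infty+Cs\|p\|_\infty$. Therefore
\begin{equation}\label{dip}
\|p\|_\infty\le C\|p+sKp\|_\infty
\end{equation}
along a sequence $s\to0$, with $C$ independent of $s$.

\subsection{End of the proof}

The operator $K$ is symmetric, and it is bounded on $\ell^2$ by a constant $C(d)$. To see this, let $\psi_j$ be the translates to $x_j$ of a radial mollifier supported in $B_{1/4}$. The mean value property gives $K(x_i-x_j)=\int\psi_i\,\nabla^2(\Gamma*\psi_j)$ for $i\ne j$. The diagonal terms form a fixed multiple of the identity, and $\nabla^2\Gamma*$ is bounded on $L^2$.

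Hence $I+sK$ is invertible on $\ell^2$ for small $s$, and \eqref{dip} extends to $p\in\ell^2$. Take any point of $X$, label it $x_0$ and move it to the origin. Let $h=(h_j)\in\ell^2$ be the matrix-valued solution of $h_i+s(Kh)_i=\delta_{i0}I$. By \eqref{dip} and duality,
\begin{equation}\label{l1}
\sum_j|h_j|\le C .
\end{equation}
Also $h_0=I+O(s)$.

Let $J_0=\{0\}$ and $J_k=\{j:2^{k-1}\le|x_j|<2^k\}$ for $k\ge1$. Set
\[
\omega_k=2^{-kd}\#J_k,\qquad t_n=\sum_{k=1}^n\omega_k,\qquad e_k=2^{kd/2}\|h\|_{\ell^2(J_k)},\qquad H_k=\sum_{l\le k}\sum_{j\in J_l}h_j .
\]
Then $\omega_k\le C$, $|H_k|\le C$ and $\sum_{J_l}|h_j|\le Ce_l$. We shall bound $t_n$ independently of $n$.

For $i\in J_k$ with $k\ge1$, put $r_i=h_i+sK(x_i)H_{k-1}$. With $\beta_m=\min(2^{-m},2^{dm})$, we have
\begin{equation}\label{rk}
2^{kd/2}\|r\|_{\ell^2(J_k)}\le Cs\sum_{l\ge0}\beta_{k-l}\,e_l .
\end{equation}
Indeed, split $h_i=-s\sum_{j\ne i}K(x_i-x_j)h_j$ according to the set $J_l$ containing $j$. For $l\le k-2$, use $|K(x_i-x_j)-K(x_i)|\le C2^{l-k}2^{-kd}$. For $|l-k|\le1$, use the $\ell^2$ bound of $K$ and $|K(x_i)|\le C2^{-kd}$. For $l\ge k+2$, use $|K(x_i-x_j)|\le C2^{-ld}$.

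In particular, $e_k\le Cs\omega_k^{1/2}+Cs\sum_l\beta_{k-l}e_l$ for $k\ge1$, and $e_0\le C$. Let
\[
\tilde e_k=\sum_{l\ge0}\beta_{k-l}^{3/4}e_l,
\]
which is finite because $e_l\le C2^{ld/2}$. Since $\beta^{3/4}*\beta\le C\beta^{3/4}$, absorption gives, for small $s$,
\[
\tilde e_k\le C\beta_k^{3/4}+Cs\sum_{l\ge1}\beta_{k-l}^{3/4}\omega_l^{1/2}.
\]
By \eqref{rk} and the Cauchy--Schwarz inequality, $\varrho_k:=\sum_{J_k}|r_i|\le Cs\,\omega_k^{1/2}\tilde e_k$. Using $2(\omega_k\omega_l)^{1/2}\le\omega_k+\omega_l$, and $\omega_l\le C$ for $l>n$, we conclude that
\begin{equation}\label{rho}
\sum_{k=1}^n\varrho_k\le C(s+s^2t_n).
\end{equation}

Summing the definition of $r_i$ over $J_k$ gives
\[
H_k=(I-sK_k)H_{k-1}+O(\varrho_k),\qquad K_k=\sum_{i\in J_k}K(x_i).
\]
The matrix $K_k$ is trace-free and $|K_k|\le C\omega_k$, so $\det(I-sK_k)=1+O(s^2\omega_k)$. As the $H_k$ are bounded, \eqref{rho} implies
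\[
|\det H_k-1|\le C(s+s^2t_n)\qquad(k\le n).
\]

Suppose that $t_n\le s^{-3/2}$. For small $s$ we then have $\det H_k\ge1/2$, and hence $|H_k|\ge c$, for all $k\le n$. Since $|K(x)H|\ge c|x|^{-d}|H|$, estimates \eqref{l1} and \eqref{rho} give
\[
C\ge\sum_{k=1}^n\sum_{i\in J_k}|h_i|\ge cs\,t_n-C(s+s^2t_n).
\]
Thus $t_n\le s^{-3/2}$ implies $t_n\le C_1/s$.

Fix $s$ in our sequence so small that $C_1/s+\sup_k\omega_k\le s^{-3/2}$. Induction gives $t_n\le C_1/s$ for all $n$. Therefore $\sum_{j\ne0}|x_j-x_0|^{-d}\le C/s$, uniformly in the choice of $x_0\in X$. For arbitrary $x$, let $x_0$ be a nearest center. Then $|x_j-x_0|\le2|x_j-x|$, and $M(X)<\infty$ follows. \qed

\section{Proof of Theorem \ref{thm:log}}\label{sec:log}

Here $\e$ and $T$ are fixed and $\opn{R_\e(\la)}\le\Lambda$. Constants may depend on $d,\e,T,\la,\Lambda$. We keep the notation of Section \ref{sec:max}.

\subsection{The resistance matrix and the choice of a scale}

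Let $w\in V^\perp$ and $v\in\cH$. Since $\cR v\in V$,
\begin{equation}\label{forces}
a(w,v)=\sum_ja(w,L_jv).
\end{equation}
The $j$th term depends only on the values of $v$ on $T_j$. Define the force $F_j(w)\in\R^d$ by $F_j(w)\cdot e=a(w,L_je)$.

For a finitely supported family $\xi=(\xi_j)$ of vectors, let $w_\xi$ be the projection of $\sum L_j\xi_j$ onto $V^\perp$. Then $w_\xi=\xi_j$ on $T_j$. Write $F_i(w_\xi)=\sum_jm_{ij}\xi_j$, with $d\times d$ matrices $m_{ij}$. We have
\begin{equation}\label{energy}
a(w_\xi,w_\eta)=\sum_{i,j}\eta_i\cdot m_{ij}\xi_j,\qquad c\|\xi\|_2^2\le a(w_\xi,w_\xi)\le C\|\xi\|_2^2,
\end{equation}
and in particular $m_{ij}=m_{ji}^{\mathsf T}$. Lemma \ref{lem:max} and an integration by parts give
\begin{equation}\label{fb}
|a(w_\xi,L_jv)|\le C\|\xi\|_\infty\|v\|_{C^2(D_j)} .
\end{equation}
Taking $v$ constant and using the symmetry, we obtain
\begin{equation}\label{schur}
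\sup_j\sum_i|m_{ij}|\le C .
\end{equation}

Let $2^{nd}\nu_n$ be the largest number of centers in a translate of $[0,2^n)^d$. The sequence $\nu_n$ is bounded and nonincreasing. Suppose that \eqref{log} fails, so that $n\nu_n$ is unbounded. We work along a sequence $n\to\infty$ for which $n\nu_n=\max_{m\le n}m\nu_m\to\infty$. Writing $\nu=\nu_n$, we have
\begin{equation}\label{dens}
\nu_m\le4\nu\qquad\text{for all }m\ge n/4 .
\end{equation}

Choose integers $l\to\infty$ with $l=o(n\nu)$, and set
\[
\mu_{j,k}=\sum\big\{|m_{ij}|:\ 2^{k-l}\le|x_i-x_j|\le2^{k+l}\big\}.
\]
By \eqref{schur}, $\sum_k\mu_{j,k}\le Cl$. Take a cube of side $2^n$ containing $\nu2^{nd}$ centers. For some $k\in[n/2,n]$, the average of $\mu_{j,k}$ over these centers is at most $Cl/n=o(\nu)$.

Divide the cube into cubes of side $\rho=2^k$. Those with at least $\nu\rho^d/2$ centers contain together at least half of the centers. So in one of them the average of $\mu_{j,k}$ is still $o(\nu)$. Translating $X$, we may assume that this cube is $[0,\rho)^d$.

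By \eqref{dens}, along a subsequence,
\[
\frac1{\nu\rho^d}\sum_j\delta_{x_j/\rho}\rightharpoonup\sigma,\qquad \sigma\le4\,dx,\qquad\sigma\big((0,1)^d\big)\ge\tfrac12 .
\]
For $U\subset\R^d$, let $J(U)=\{j:x_j\in\rho U\}$. If $U\subset(0,1)^d$, and $U'$ is bounded and at positive distance from $U$, our choice of the cube gives
\begin{equation}\label{local}
\sum_{j\in J(U)}\sum_{i\in J(U')}|m_{ij}|=o(\nu^2\rho^d).
\end{equation}
Fix two distinct points $y_1,y_2\in(0,1)^d$ in the support of $\sigma$. Let $U_\alpha=B(y_\alpha,\tau)$ for $\alpha=1,2$, with $\tau>0$ small and independent of $n$. We reach a contradiction in each of two cases.

\subsection{The case of vanishing density}

Assume $\nu\to0$. Let $J_\alpha=J(U_\alpha)$ and $N_\alpha=\#J_\alpha\sim\sigma(U_\alpha)\nu\rho^d$. For unit vectors $e_\alpha$ to be chosen, let $w_\alpha=w_\xi$ with $\xi=e_\alpha1_{J_\alpha}$. Decompose $w_\alpha=u_\alpha+z_\alpha$ in $\cH$ by splitting the sum in \eqref{forces}:
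\[
a(u_\alpha,v)=\sum_{j\in J_\alpha}a(w_\alpha,L_jv),\qquad a(z_\alpha,v)=\sum_{j\notin J_\alpha}a(w_\alpha,L_jv).
\]
Since $w_\alpha$ vanishes on $T_j$ for $j\notin J_\alpha$, we have $a(u_1,w_2)=a(u_2,w_1)=a(z_\alpha,w_\alpha)=0$. Hence
\begin{equation}\label{ident}
a(u_1,u_2)=a(z_1,z_2)-a(w_1,w_2).
\end{equation}
The last term is $o(\nu^2\rho^d)$, by \eqref{energy} and \eqref{local}.

Next, $a(z_\alpha,z_\alpha)=-a(z_\alpha,u_\alpha)=-a\big(z_\alpha,\sum_{i\notin J_\alpha}L_iu_\alpha\big)$. Applying \eqref{rep} and \eqref{fb} to each term of $u_\alpha$, we deduce
\[
a(z_\alpha,z_\alpha)\le C\sum_{i\notin J_\alpha}\|u_\alpha\|_{H^1(D_i)}^2\le C\sum_{i\notin J_\alpha}S_i^2,\qquad S_i=\sum_{j\in J_\alpha}|x_i-x_j|^{-d}.
\]
Group the indices $i\notin J_\alpha$ according to the dyadic size $t$ of $1+\dist(x_i,\rho U_\alpha)$. For large $n$ we have $\nu\ge1/n$, so $\nu^3\rho\ge2^{n/4}$ and \eqref{dens} is available at all scales above $\nu^3\rho$.
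\begin{itemize}
\item For $t\ge\rho$, there are $O(\nu t^d)$ indices, and $S_i\le C\nu(\rho/t)^d$.
\item For $\nu^3\rho\le t<\rho$, there are $O(\nu\rho^d)$ indices in total, and $S_i\le C\nu\log(1/\nu)$.
\item For $1\le t<\nu^3\rho$, the separation of the centers gives $O(t\rho^{d-1})$ indices, and $S_i\le C\log(\rho/t)$.
\end{itemize}
Summing, we find $a(z_\alpha,z_\alpha)\le C\nu^3\log^2(1/\nu)\,\rho^d$. Thus \eqref{ident} gives
\begin{equation}\label{upper}
a(u_1,u_2)=o(\nu^2\rho^d),
\end{equation}
uniformly in $e_1$ and $e_2$.

On the other hand, let $\mathsf M_\alpha=\sum_{i,j\in J_\alpha}m_{ij}$. By \eqref{energy}, this matrix is symmetric and $\mathsf M_\alpha\ge cN_\alpha I$. Put $G_0=G(\rho(y_1-y_2))$. By \eqref{rep} and \eqref{fb}, for $j\in J_1$ and $\tau\rho\ge1$,
\[
\|u_2-G_0\mathsf M_2e_2\|_{C^2(D_j)}\le C\tau\rho^{-d}N_2 .
\]
Using \eqref{fb} once more, we obtain
\[
a(u_1,u_2)=e_1\cdot\mathsf M_1G_0\mathsf M_2e_2+O(\tau\rho^{-d}N_1N_2).
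\]
The constants here may depend on $y_1,y_2$, but not on $\tau$. By \eqref{G}, $|G_0^{-1}|\le C\rho^d$ for large $\rho$. We can therefore choose $e_1,e_2$ so that the first term is at least $c\rho^{-d}N_1N_2$. If $\tau$ is small enough, it follows that $a(u_1,u_2)\ge c_\tau\nu^2\rho^d$ with $c_\tau>0$. This contradicts \eqref{upper}.

\subsection{The case of positive density}

Assume $\nu\to\nu_\infty>0$. We use an energy argument in the manner of Tartar \cite{Ta}. Let $U=U_1$, and let $w=w_\xi$ with $\xi=e1_{J(U)}$ for a fixed unit vector $e$. Write $F_j=F_j(w)$. Then $\|w\|_{H^1}^2\le C\rho^d$ and $|F_j|\le C$. Along a subsequence,
\[
w(\rho\,\cdot)\rightharpoonup\bar w\ \text{ in }L^2,\qquad \rho^{-d}\sum_jF_j\delta_{x_j/\rho}\rightharpoonup\bar F\,dx,
\]
with $\dive\bar w=0$ and $\bar F\in L^\infty$. By \eqref{local}, $\bar F=0$ outside $\overline U$. By \eqref{energy},
\begin{equation}\label{pos}
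e\cdot\int\bar F=\lim\rho^{-d}a(w,w)>0 .
\end{equation}

Let $b\in H^1(\R^d)^d$ be solenoidal in every $D_j$, and let $b_j$ be its mean over $D_j$. Poincar\'e's inequality gives
\begin{equation}\label{key}
\Big|a(w,b-\cR b)-\sum_jF_j\cdot b_j\Big|=\Big|\sum_ja\big(w,L_j(b-b_j)\big)\Big|\le C\rho^{d/2}\|\nabla b\|_2 .
\end{equation}
Take $b=\varphi(\cdot/\rho)$ with $\varphi\in\Cs(\R^d)$, so that $\cR b\in V$. Dividing by $\rho^d$ and passing to the limit, we get
\begin{equation}\label{limit}
\la\int\bar w\cdot\varphi=\int\bar F\cdot\varphi .
\end{equation}
Thus, outside $\overline U$, the field $\bar w$ is locally the gradient of a harmonic function.

We show that $\bar w$ vanishes there. Let $O$ be a ball at positive distance from $U$, and let $0\le\zeta\in C_c^\infty(O)$. Let $b\in H_0^1(\rho O)^d$ be the Bogovskii solution of $\dive b=w\cdot\nabla\zeta^\rho$. Then
\[
\|b\|_2+\rho\|\nabla b\|_2\le C\rho^{d/2},\qquad \zeta^\rho w-\cR b\in V .
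\]
By \eqref{local} and $|F_j|\le C$, the sum of $|F_j|^2$ over the balls $D_j$ meeting $\rho O$ is $o(\rho^d)$. Hence \eqref{key} gives $a(w,\zeta^\rho w-b)=o(\rho^d)$, that is,
\begin{equation}\label{en}
\int\zeta^\rho|\nabla w|^2+\la\int\zeta^\rho|w|^2=\la\int w\cdot b+o(\rho^d).
\end{equation}

Along a further subsequence, $b(\rho\,\cdot)\to\bar b$ strongly in $L^2$. The field $\zeta\bar w-\bar b$ is solenoidal and supported in $\overline O$, and $\bar w$ is a gradient near $\overline O$. Hence $\int\bar w\cdot\bar b=\int\zeta|\bar w|^2$. Now \eqref{en} implies
\[
\limsup\int\zeta|w(\rho\,\cdot)|^2\le\int\zeta|\bar w|^2,\qquad\text{and so}\qquad\int\zeta|w(\rho\,\cdot)-\bar w|^2\to0 .
\]
The field $w$ vanishes on the holes meeting $\rho O$. The indicator function of the rescaled holes converges weakly to $\nu_\infty|\e T|\,\sigma$. Therefore $\int\zeta|\bar w|^2\,d\sigma=0$.

Choose $O$ and $\zeta$ with $\zeta(y_2)>0$. Since $\sigma\le4\,dx$, the field $\bar w$ then vanishes on a subset of $O$ of positive Lebesgue measure. It is real analytic on the connected set $\R^d\setminus\overline U$, so it vanishes there.

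A compactly supported solenoidal field has integral zero. Taking $\varphi=e$ near $\overline U$ in \eqref{limit}, we find $e\cdot\int\bar F=0$. This contradicts \eqref{pos}, and \eqref{log} is proved.

\subsection{Optimality}

Let $X=\bigcup_{n\ge1}X_n$, where
\[
X_n=(4^n,0,\dots,0)+\big(n^{1/d}\Z^d\cap[0,2^n)^d\big).
\]
Then $\#X_n\ge2^{nd}/n$, which gives $N(R)\ge cR^d/\log R$. For every $x$, the block $X_n$ contributes at most $C(1+n^{-1}\log2^n)\le C$ to the sum defining $M(X)$. For all $n$ but at most one, we have $\dist(x,X_n)\ge4^n/10$, and then the contribution is at most $C2^{-nd}$. Hence $M(X)<\infty$. \qed

\section{Proofs of the applications}\label{sec:cor}

\subsection{Proof of Corollary \ref{cor:por}}

We have $M(X)\le C\sum_{n\ge0}2^{-nd}N(2^n)$, so (i) follows from Theorem \ref{thm:suf}. Part (ii) follows from Lemma \ref{lem:dense}, Remark \ref{rem:laplace} and Theorem \ref{thm:log}.

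Suppose that the norms in (iii) were bounded along a subsequence. The limit argument of Section \ref{sec:end} would then give $\opn{R_\e(\la)}<\infty$ for $X=\Z^d$, contrary to Theorem \ref{thm:log}. \qed

\subsection{Proof of Corollary \ref{cor:adm}}

In (i), admissibility and the theorem of \cite{AG1} would give the estimate excluded by Corollary \ref{cor:por}(ii).

In (ii), we have $N(R)\le CR^{d-1/2}$ for $R\ge1$. Thus $M(X)<\infty$, and Theorem \ref{thm:suf} applies. To disprove \eqref{adm}, let $\mathbf e=(1,0,\dots,0)$ and, for large $R$,
\[
q=\sum_{|x_j-R\mathbf e|<R/2}\partial_1\Gamma(\cdot-x_j).
\]
The sum has at least $cR^{d-1/2}$ terms. At $y=-R\mathbf e$, each of them contributes at least $cR^{-d}$ to $\partial_1q$. Hence
\begin{equation}\label{grow}
\dist(y,\partial\Om)\,|\nabla q(y)|\ge cR^{1/2}.
\end{equation}

In $D_i\setminus T_i$ we can write $\nabla q=\dive\Psi_i$ with $\Psi_i$ skew-symmetric. For the term $j=i$, if it is present, use $\nabla\partial_1\Gamma=\dive(\nabla\Gamma\wedge\mathbf e)$. For the other terms, use \eqref{poinc} with $c=0$. Since $M(X)<\infty$, the $C^3$ norms of the $\Psi_i$ are bounded independently of $i$ and $R$. For fixed $R$, they are square summable in $i$. Put
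\[
v_i=\dive\big(\tfrac12\delta_i^2\,\vartheta(\delta_i/\e)\,\Psi_i\big).
\]
These fields are solenoidal, have disjoint compact supports in $\overline\Om$, and satisfy $|\nabla v_i|\le C$.

The field $\Delta v_i$ is the divergence of a skew-symmetric field equal to $\Psi_i$ on $\partial T_i$. So it has the same normal component on $\partial T_i$ as $\nabla q$. It follows that $\sum_i\Delta v_i-\nabla q\in H$. Therefore $Q\Delta\sum_{i\le n}v_i\to\nabla q$ in $L^2(\Om)$ as $n\to\infty$. If \eqref{adm} held, then $\dist(\cdot,\partial\Om)|\nabla q|$ would be bounded independently of $R$, contrary to \eqref{grow}. \qed

\end{document}
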